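\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\setminus}

\title{The minimal growth of harmonic functions\\ on 2-ended graphs and quasi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos \& Wendland proved that the Lipschitz harmonic functions on a recurrent graph quasi-isometric to $\R$ form a 2-dimensional space, and conjectured that all other harmonic functions grow exponentially. We show that the Lipschitz condition can be relaxed to linear growth, and no further. In particular, the conjecture is false. It becomes true if distance is measured by effective resistance, or if the degrees are bounded, and we find the optimal growth rate for volume growth ranging from linear to cubic.

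We also determine exactly which volume bounds can replace recurrence in their theorem: $n^3\log\log n$ can, while $n^3(\log n)^\delta$ cannot for any $\delta>0$. Our positive results hold for all quasi-trees with finitely many ends.
\end{abstract}

\section{Introduction}

Spaces of slowly growing harmonic functions are central to Kleiner's proof of Gromov's theorem \cite{Kle} and to its quantitative version by Shalom \& Tao \cite{ShaTao}. Non-constant Lipschitz harmonic functions are now known to exist on all infinite, locally finite, vertex-transitive graphs \cite{ABGK}, but the exact dimension of the space $LH(G)$ of Lipschitz harmonic functions is rarely known. Georgakopoulos \& Wendland \cite[Theorem~1.1]{GW} computed it in a case that involves no symmetry: \emph{if $G$ is locally finite, recurrent and quasi-isometric to $\R$, then $\dim LH(G)=2$.} This paper determines how far both the Lipschitz condition and recurrence can be relaxed.

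Our graphs are simple, infinite, connected and locally finite. A \emph{quasi-tree} is a graph quasi-isometric to a tree, so every graph quasi-isometric to $\R$ is a 2-ended quasi-tree. Fix a vertex $o$, let $B_n$ be the ball of radius $n$ around it, and let $e(n)$ be the number of edges of $B_n$. We measure the growth of a function $h$ by
\[
\|h\|_n:=\max_{x\in B_n}|h(x)-h(o)|,
\]
and say that $h$ has \emph{linear growth} if $\|h\|_n=O(n)$.

\begin{theorem}\label{main}
Let $G$ be a recurrent quasi-tree with $k<\infty$ ends. Then the harmonic functions of linear growth on $G$ form a vector space of dimension $k$, and all of them are Lipschitz.
\end{theorem}

Call a harmonic function \emph{balanced} if its net flow into each end is zero. It is conjectured in \cite[Section~3]{GW} that on a recurrent graph quasi-isometric to $\R$, every non-constant balanced harmonic function $h$ grows exponentially, in the sense that $|h(v_n)-h(v_0)|>c^{d(v_n,v_0)}$ for some $c>1$ and some infinite sequence of vertices. The next result disproves this, and shows that Theorem~\ref{main} is best possible.

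\begin{theorem}\label{slow}
For every function $\omega(n)\to\infty$ there is a recurrent graph quasi-isometric to $\R$ with a non-constant balanced harmonic function $h$ satisfying $\|h\|_n=O(n\omega(n))$. Thus the harmonic functions of this growth form a space of dimension at least 3.
\end{theorem}

However, the conjecture is correct once graph distance is replaced by the effective resistance metric $\Reff$. For graph distance, the right bound depends on the volume growth.

\begin{theorem}\label{growth}
Let $G$ be a quasi-tree with finitely many ends. There are constants $c>0$ and $D\geq1$ such that every non-constant balanced harmonic function $h$ on $G$ satisfies the following.
\begin{enumerate}
\item[(i)] If $G$ is recurrent, then for all large $r$,
\[\sup\{|h(x)-h(o)| : \Reff(o,x)\le r\}\ge \exp(cr).\]
\item[(ii)] With $\kappa_j:=8^j/e(2^j)$, and whether or not $G$ is recurrent, for all large $n$,
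\[\log\|h\|_n\ \ge\ c\sum_{0\le j\le\log_2 n}\min\{\kappa_j^{1/2},\kappa_j^{D}\}-O(1).\]
\end{enumerate}
\end{theorem}

The last summand in (ii) alone gives
\begin{equation}\label{simple}
\log\|h\|_n\ge \tfrac c3\sqrt{n^3/e(n)}-O(1).
\end{equation}
We show in Section~\ref{sec ladder} that both parts are sharp up to the value of $c$, the second one throughout the range from linear to cubic volume growth. For example, among recurrent graphs quasi-isometric to $\R$ with $e(n)=O(n^\alpha)$, the least possible order of $\log\|h\|_n$ is $n^{(3-\alpha)/2}$ for $1\le\alpha<3$, and $\log n$ for $\alpha=3$. We also obtain the exact range of volume growth in which the conjecture holds.

\begin{corollary}\label{conj}
The conjecture of Georgakopoulos \& Wendland holds whenever $\liminf e(n)/n<\infty$, and in particular for graphs of bounded degree. For every positive function $W$ with $W(n)/n\to\infty$, it has a counterexample with $e(n)=O(W(n))$.
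\end{corollary}

An example in \cite{GW} shows that recurrence cannot simply be deleted from their theorem. Proposition~\ref{LHBH} below describes $LH(G)$ in terms of the bounded harmonic functions without assuming recurrence, and our last theorem says which volume bounds can take its place.

\begin{theorem}\label{threshold}
The following are equivalent for a positive non-decreasing function $W$.
\begin{enumerate}
\item[(a)] Every quasi-tree $G$ with $k<\infty$ ends and $e(n)=O(W(n))$ satisfies $\dim LH(G)=k$.
\item[(b)] Every graph $G$ quasi-isometric to $\R$ with $e(n)=O(W(n))$ satisfies $\dim LH(G)=2$.
\item[(c)] $\sum_{j}\big(8^j/W(2^j)\big)^p=\infty$ for every $p>0$.
\end{enumerate}
\end{theorem}

For comparison, the largest power of $n$ for which $e(n)=O(n^\alpha)$ forces recurrence is $n^2$.

\medskip
Apart from \cite{GW}, the closest earlier result is due to Hua \& M\"unch \cite{HuaMun}. They study weighted graphs with non-negative Ollivier curvature, two ends of infinite volume, and edge weights bounded below. They prove that such graphs are quasi-isometric to $\R$ and that their harmonic functions of subexponential growth form a 2-dimensional space. Their proof, like ours, is a recursive estimate along a sequence of layers. We assume nothing about curvature, and our layers can be arbitrarily large. The relation between harmonic functions and recurrent or transient ends goes back to Li \& Tam \cite{LiTam}; see \cite{Jav} for a recent discrete treatment. A cubic threshold is also known for stochastic completeness of graphs \cite{Woj,GHM}, and the ladders of Section~\ref{sec ladder} rely on the same mechanism as the examples of \cite{Woj}.

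From \cite{GW} we borrow the use of net flows through cuts and the construction of Lipschitz harmonic functions as limits of electrical potentials. The main new ingredients are Lemma~\ref{key}, an inequality of Phragm\'en--Lindel\"of type which does not involve the degrees, and the construction in Section~\ref{sec branch}.

\section{Preliminaries}

For a function $u$ on the vertices of $G=(V,E)$, put
\[
\Delta u(x):=\sum_{y\sim x}(u(y)-u(x)),\qquad \En(u):=\sum_{xy\in E}(u(x)-u(y))^2 .
\]
We call $u$ \emph{harmonic}, \emph{subharmonic} or \emph{superharmonic} if $\Delta u=0$, $\Delta u\ge0$ or $\Delta u\le0$ respectively. It is \emph{Lipschitz} if its differences along edges are bounded. We write $u_+:=\max\{u,0\}$. The following facts are standard; see \cite[Chapters 2 and 9]{LP}.
\begin{itemize}
\item (Maximum principle.) If $u$ is subharmonic on a finite set $F$, then $\max_F u$ is at most the maximum of $u$ over the neighbours of $F$ outside $F$. A harmonic function on $G$ that attains its supremum is constant.
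\item The \emph{effective resistance} $\Reff(x,y):=\sup_u |u(x)-u(y)|^2/\En(u)$ is a metric, and it is at most the graph distance $d(x,y)$.
\item $G$ is recurrent if and only if for every finite set $F$ there are finitely supported functions of arbitrarily small energy $\En$ that equal 1 on $F$. This holds if infinitely many disjoint edge sets of bounded size separate $o$ from infinity.
\end{itemize}

Until the end of Section~\ref{sec cons}, $G$ is a quasi-tree with $k<\infty$ ends. Given an end $\eps$ and $n\ge1$, let $C_n=C_n(\eps)$ be the component of $G-B_{n-1}$ containing rays of $\eps$, and put $C_0:=V$. The $n$th \emph{layer} of $\eps$ is
\[
L_n=L_n(\eps):=\{x\in C_n : d(o,x)=n\}.
\]
Every edge leaving $C_{n+1}$ joins $L_{n+1}$ to $L_n$, and every vertex of $L_{n+1}$ has a neighbour in $L_n$. The \emph{level} of a vertex $x$, with respect to $\eps$, is the largest $n$ with $x\in C_n$. The levels of adjacent vertices differ by at most 1.

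Fix $n_0\geq1$ such that the $k$ components $C_{n_0}(\eps)$ are distinct. For $n\ge n_0$, the set $V\sm\bigcup_\eps C_n(\eps)$ is finite, and hence so is each $C_n\sm C_{n+1}$.

We use the quasi-isometry only through the following known fact; compare \cite{KM}.

\begin{lemma}\label{diam}
There is an integer $D\ge1$ such that any two vertices of the same layer are at distance at most $D$ in $G$.
\end{lemma}
\begin{proof}
Let $q$ be a quasi-isometry from $G$ to a tree, and let $x,y\in L_n$. Take geodesics $P_x,P_y$ from $o$ to $x,y$, and an $x$--$y$ path $P$ in $C_n$. The image of each of these three paths comes within bounded distance of the median of $q(o),q(x),q(y)$. So there are $x'\in P_x$, $y'\in P_y$ and $w\in P$ at pairwise distances at most $A$, where $A$ depends only on $q$. As $d(o,w)\ge n$, we have $d(o,x')\ge n-A$, whence $d(x,x')\le A$. Likewise $d(y,y')\le A$, and so $d(x,y)\le3A$.
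\end{proof}

Let $h$ be harmonic, and let $Y\subseteq V$ be a set left by only finitely many edges. The sum of $h(y)-h(x)$ over the edges $xy$ with $y\in Y$, $x\notin Y$ does not change when a vertex is added to or removed from $Y$. Hence its value for $Y=C_n(\eps)$ is the same for all $n\ge n_0$. We denote this value by $\Phi_\eps(h)$, and note that $\sum_\eps\Phi_\eps(h)=0$. We call $h$ \emph{balanced} if $\Phi_\eps(h)=0$ for every end $\eps$. For $k=2$ this is the hypothesis $\partial h(X,Y)=0$ in the conjecture of \cite{GW}.

\section{Proof of Theorem~\ref{main}}

We first realise all possible net flows by Lipschitz harmonic functions. We then show that a non-constant balanced harmonic function of linear growth would force $G$ to be transient.

\subsection{Electrical resistance along an end}

Fix an end, and let $n_0\le m<b$. Among the functions equal to 1 outside $C_{m+1}$ and to 0 on $C_b$, let $\eta=\eta_{m,b}$ be the one of least energy, and put $R(m,b):=1/\En(\eta)$. Enlarging the interval $[m,b]$ cannot decrease $R(m,b)$. The function $\eta$ takes values in $[0,1]$ and is harmonic outside $L_m\cup L_b$. Since $\sum\Delta\eta=0$ and $\sum\eta\Delta\eta=-\En(\eta)$, we have
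\begin{equation}\label{eta}
\begin{gathered}
\Delta\eta\le0\text{ on }L_m,\qquad \Delta\eta\ge0\text{ on }L_b,\\
\sum_{L_b}\Delta\eta=-\sum_{L_m}\Delta\eta=\frac1{R(m,b)}.
\end{gathered}
\end{equation}
The end is \emph{transient} if $R(n_0,b)$ stays bounded as $b\to\infty$.

Let $\En_{m,b}(u)$ be the contribution to $\En(u)$ of the edges both of whose vertices have level in $[m,b]$. Let $\osc_n u$ be the length of the interval spanned by the values of $u$ on $L_n$.

\begin{lemma}\label{basic}
For every function $u$ and all $n_0\le m<b$, the following hold.
\begin{enumerate}
\item[(i)] $(\osc_m u)^2\le D\,\En_{m-D,m+D}(u)$.
\item[(ii)] The intervals spanned by the values of $u$ on $L_m$ and on $L_b$ are at distance at most $(R(m,b)\,\En_{m,b}(u))^{1/2}$.
\item[(iii)] $R(m,b)\ge(b-m)^2/(e(b)-e(m))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply the Cauchy--Schwarz inequality along a path of length at most $D$.

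For (ii), suppose the distance is $\delta>0$. There is a $(1/\delta)$-Lipschitz map $\psi:\R\to\R$ such that $\psi\circ u$ is 1 on $L_m$ and 0 on $L_b$. Take $\psi\circ u$ on $C_{m+1}\sm C_b$, and extend it by 1 outside $C_{m+1}$ and by 0 on $C_b$. The resulting function has energy at most $\En_{m,b}(u)/\delta^2$, and this is therefore an upper bound for $1/R(m,b)$.

For (iii), use the test function that decreases linearly in the level, from 1 at level $m$ to 0 at level $b$. It varies only along edges that lie in $B_b$ but not in $B_m$.
\end{proof}

If $G$ is recurrent, then (ii) implies that $R(m,b)\to\infty$ as $b\to\infty$, for each $m$. We also need the following version with overlapping intervals.

\begin{lemma}\label{trans}
If the numbers $r_j:=R(2^j,2^{j+2})$, defined for $2^j\geq n_0$, have a finite sum for some end, then $G$ is transient.
\end{lemma}
\begin{proof}
Fix $j_0$ with $2^{j_0-1}\ge\max\{D,n_0\}$, and let $u$ be finitely supported. For $j\ge j_0$ put $E_j:=\En_{2^{j-1},2^{j+2}}(u)$, so that $\sum E_j\le4\En(u)$. Averaging Lemma~\ref{basic}(i) over $m\in[2^j,2^{j+1})$, we find $m_j$ in this range with
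\[\osc_{m_j}u\le2D(2^{-j}E_j)^{1/2}.\]
Pick $z_j\in L_{m_j}$. By Lemma~\ref{basic}(ii),
\[
|u(z_j)-u(z_{j+1})|\le\osc_{m_j}u+\osc_{m_{j+1}}u+(r_jE_j)^{1/2}.
\]
We have $u(z_j)=0$ for large $j$, and $|u(o)-u(z_{j_0})|^2\le2^{j_0+1}\En(u)$. Summing over $j$ and applying the Cauchy--Schwarz inequality gives $|u(o)|\le A\,\En(u)^{1/2}$, with $A$ independent of $u$. Hence $G$ is transient.
\end{proof}

\subsection{Existence of Lipschitz harmonic functions}

The first assertion of the next proposition is essentially \cite[Proposition~3.1]{GW}. We repeat the construction in order to keep track of the net flows.

\begin{proposition}\label{exist}
For any two ends $\eps\ne\zeta$ there is $g\in LH(G)$ with $\Phi_\eps(g)=1$, $\Phi_\zeta(g)=-1$, and $\Phi_\xi(g)=0$ for all other ends $\xi$. If $\eps$ and $\zeta$ are transient, then $g$ can be chosen bounded.
\end{proposition}
\begin{proof}
For $n>n_0$, consider the finite connected graph $G-\bigcup_\xi C_{n+1}(\xi)$. Identify each of $L_n(\eps)$ and $L_n(\zeta)$ to a single vertex, and let $g_n$ be the potential of the unit current from the former to the latter, with $g_n(o)=0$. A unit current is at most 1 on each edge \cite[Section~3.1]{GW}, so $g_n$ is 1-Lipschitz. It is harmonic on $B_{n-1}$, and has the required net flows across the boundaries of the sets $C_{n_0}(\xi)$. Let $g$ be the pointwise limit of a subsequence.

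Let $\rho_n$ be the energy of $g_n$. It equals the potential difference between $L_n(\eps)$ and $L_n(\zeta)$, and so $|g_n|\le\rho_n$. We also have $|g_n|\le n_0$ on $B_{n_0}$. If both ends are transient, then Lemma~\ref{basic}(ii), applied to each of them, yields $\rho_n\le2n_0+A\rho_n^{1/2}$ for a constant $A$. Thus $\rho_n$ is bounded, and so is $g$.
\end{proof}

In particular, every harmonic function is the sum of a Lipschitz harmonic function and a balanced one, and
\begin{equation}\label{count}
\text{the balanced elements of $LH(G)$ form a subspace of codimension $k-1$.}
\end{equation}

\subsection{Lower bounding the growth of a balanced function}

\begin{lemma}\label{overlap}
If $h$ is harmonic, $\Phi_\eps(h)=0$ and $n_0\le m<n$, then
\[\min_{L_n(\eps)}h\le\max_{L_m(\eps)}h.\]
\end{lemma}
\begin{proof}
Let $t:=\max_{L_m}h$, and suppose that $h>t$ on $L_n$. The set
\[Y:=C_n\cup\{x\in C_{m+1}:h(x)>t\}\]
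differs from $C_n$ in finitely many vertices. Every edge $xy$ with $y\in Y$ and $x\notin Y$ satisfies $h(y)>t\ge h(x)$. Hence $\Phi_\eps(h)>0$, a contradiction.
\end{proof}

Now let $h$ be a non-constant balanced harmonic function. For $n\ge n_0$, let $\mu_n$ be the maximum of $h$ on $\bigcup_\xi L_n(\xi)$. By the maximum principle, $\mu_n$ is non-decreasing and tends to $\sup h$. This sequence is not constant, because $h$ does not attain its supremum. So we can fix an end $\eps$ and $n_1>n_0$ with
\[
\max_{L_{n_1}(\eps)}h>t:=\max_{L_{n_1-1}(\eps)}h .
\]
Working in this end, define
\begin{equation}\label{defv}
v:=\begin{cases}(h-t)_+&\text{on }C_{n_1},\\0&\text{elsewhere,}\end{cases}\qquad\qquad M_n:=\max_{L_n}v .
\end{equation}
The function $v$ is subharmonic on $G$. Indeed, it agrees with the subharmonic function $(h-t)_+$ on $C_{n_1}$ and all its neighbours, and at every vertex outside $C_{n_1}$ it attains its minimum. By Lemma~\ref{overlap}, $v$ has a zero in each layer $L_n$. The maximum principle on $C_{n_1}\sm C_n$ gives
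\[
0<M_{n_1}\le M_{n_1+1}\le\cdots,
\]
and clearly $M_n\le2\|h\|_n$.

Thus in every layer $v$ falls from $M_n$ to 0 within $D$ steps. This produces a current in every layer, and all of these currents have to cross the resistance that lies further out. The next lemma quantifies the resulting growth.

\begin{lemma}\label{key}
Let $a\ge n_1$ and $a+D\le m<b$, and put $\tau:=(m-a)R(m,b)$. Then
\begin{equation}\label{keyeq}
\frac{M_a}{M_b}\le1-\Big(1+\frac{2D^3}{\tau}\Big)^{-D}.
\end{equation}
Consequently, with $c_0:=(1+2D^3)^{-D}$,
\begin{equation}\label{two}
\frac{M_b}{M_a}\ge\frac{\tau}{2D^4}\qquad\text{and}\qquad\log\frac{M_b}{M_a}\ge c_0\min\{\tau,1\}^D .
\end{equation}
\end{lemma}
\begin{proof}
Take any $M>M_b$, and define $\rho>1$ by $\rho^D=M/(M-M_a)$. The thresholds $t_l:=M-(M-M_a)\rho^l$ satisfy
\[
M_a=t_0>t_1>\dots>t_D=0,\qquad t_l-t_{l+1}=(\rho-1)(M-t_l).
\]

For each integer $i\in[a,m-D]$, choose vertices $x_0,\dots,x_D$, consecutive ones being equal or adjacent, such that $x_0,x_D\in L_i$, $v(x_0)=M_i\ge t_0$ and $v(x_D)=0$. This is possible by Lemma~\ref{diam}. Let $l\geq0$ be least with $v(x_{l+1})\le t_{l+1}$. Then $v(x_l)\ge t_l$, so $x_lx_{l+1}$ is an edge, and $x_l\in B_m$.

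There are $m-a-D+1\ge(m-a)/D$ values of $i$, so some $l<D$ occurs for at least $(m-a)/D^2$ of them. Fix this $l$. Since $|d(o,x_l)-i|<D$, a given vertex serves as $x_l$ for fewer than $2D$ values of $i$. We thus obtain $N\ge(m-a)/(2D^3)$ distinct ordered pairs $(x,y)$ of adjacent vertices with
\[x\in B_m,\qquad v(x)\ge t_l,\qquad v(y)\le t_{l+1}.\]

The function $w:=(v-t_l)_+$ is subharmonic and vanishes outside $C_{n_1}$. At each vertex $x$ with $v(x)\ge t_l$ we have
\[
\Delta w(x)=\Delta v(x)+\sum_{y\sim x}(t_l-v(y))_+ .
\]
Therefore $\sum_{B_m}\Delta w\ge N(t_l-t_{l+1})$.

Let $\eta=\eta_{m,b}$, which equals 1 on $B_m$. Only finitely many vertices in the support of $w$ are equal or adjacent to a vertex in the support of $\eta$, so $\sum\eta\Delta w=\sum w\Delta\eta$. Using \eqref{eta}, we get
\[
N(\rho-1)(M-t_l)\le\sum_V\eta\Delta w=\sum_V w\Delta\eta\le\frac{\max_{L_b}w}{R(m,b)}\le\frac{M-t_l}{R(m,b)} .
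\]
Hence $\rho\le1+2D^3/\tau$. As $M_a/M=1-\rho^{-D}$, letting $M$ decrease to $M_b$ proves \eqref{keyeq}.

The first inequality in \eqref{two} follows from $(1+x)^{-D}\ge1-Dx$. The second follows from $-\log(1-x)\ge x$ and $\tau/(\tau+2D^3)\ge\min\{\tau,1\}/(1+2D^3)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{exist} and \eqref{count}, it suffices to show that every balanced harmonic function $h$ of linear growth is constant. Suppose not, and define $M_n$ by \eqref{defv}. Put $X_j:=M_{2^{j-1}}$. For large $j$ this is a positive non-decreasing sequence with $X_j=O(2^j)$. The first inequality in \eqref{two}, with $(a,m,b)=(2^{j-1},2^j,2^{j+2})$, gives
\[
r_j=R(2^j,2^{j+2})\le4D^4\,2^{-j}X_{j+3}/X_j
\]
for large $j$.

The indices $j$ with $X_{j+3}\le2X_j$ contribute a finite amount to $\sum r_j$. For the remaining indices we use the bound $r_j=O(1/X_j)$. If $j<j'$ are two of them in the same residue class modulo 3, then $X_{j'}\ge X_{j+3}>2X_j$. So their contribution is at most the sum of three convergent geometric series. Thus $\sum r_j<\infty$, and Lemma~\ref{trans} contradicts the recurrence of $G$.
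\end{proof}

\section{Consequences for growth rates and transient graphs}\label{sec cons}

\subsection{Resistance and volume}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $D$ be as in Lemma~\ref{diam}, and define $M_n$ by \eqref{defv}.

(i) Put $b_0:=n_1$, and let $b_{i+1}$ be the least $b>b_i+D$ with $R(b_i+D,b)\ge1$. It exists because $G$ is recurrent. By \eqref{two}, we have $M_{b_i}\ge \exp(c_0i)M_{n_1}$.

We claim that $\Reff(x,y)\le12D$ whenever $x\in L_{b_i}$ and $y\in L_{b_{i+1}}$. Choose any $x'\in L_{b_i+D}$, and a neighbour $y'\in L_{b_{i+1}-1}$ of $y$. Then $d(x,x')\le2D$. If $x'$ and $y'$ lie in the same layer, then $\Reff(x',y')\le D$. Otherwise $R(b_i+D,b_{i+1}-1)<1$, and Lemma~\ref{basic}(i),(ii) gives $\Reff(x',y')\le(2\sqrt D+1)^2\le9D$. The triangle inequality proves the claim.

Thus some vertex $x$ with $\Reff(o,x)\le n_1+12Di$ satisfies $h(x)-t\ge \exp(c_0i)M_{n_1}$. This proves (i) for any $c\le c_0/(13D)$.

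(ii) Let $N:=2^{j-1}\ge\max\{n_1,2D\}$ and $\kappa:=\kappa_j=8N^3/e(2N)$. As $e(2N)\ge2N$, we have $\sqrt\kappa\le2N$. Hence
\[
\lambda:=\big\lfloor\min\{N/2,\ 2DN/\sqrt\kappa\}\big\rfloor
\]
satisfies $\lambda\ge D$ and $\lambda\geq\min\{N/4,\,DN/\sqrt\kappa\}$.

The interval $[N,2N]$ contains at least $N/(4\lambda)$ consecutive intervals of the form $[a,a+2\lambda]$. At least half of them satisfy
\[
e(a+2\lambda)-e(a)\le8\lambda\,e(2N)/N=64\lambda N^2/\kappa .
\]
For each such interval, apply Lemma~\ref{key} with $m=a+\lambda$ and $b=a+2\lambda$. By Lemma~\ref{basic}(iii),
\[\tau\ge\frac{\lambda^2\kappa}{64N^2}\ge2^{-10}\min\{\kappa,1\}.\]
The number of these intervals is at least $N/(8\lambda)\ge\max\{1,\sqrt\kappa\}/(16D)$. As $M_n$ is non-decreasing, \eqref{two} now gives
\[
\log\frac{M_{2^j}}{M_{2^{j-1}}}\ge c\max\{1,\sqrt\kappa\}\min\{\kappa,1\}^D=c\min\{\kappa_j^{1/2},\kappa_j^D\},
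\]
where $c>0$ depends only on $D$. Summing over $j$ and using $M_n\le2\|h\|_n$ proves (ii).
\end{proof}

For $j=\lfloor\log_2n\rfloor$ we have $\kappa_j\ge n^3/(8e(n))$, which gives \eqref{simple}. If $e(n)=O(n)$ along a sequence of radii, then \eqref{simple} shows that $\|h\|_n$ is exponential in $n$ along that sequence. A graph of bounded degree that is quasi-isometric to $\R$ has $e(n)=O(n)$. This proves the first half of Corollary~\ref{conj}.

\subsection{Dropping recurrence}

Let $BH(G)\subseteq LH(G)$ denote the space of bounded harmonic functions.

\begin{proposition}\label{LHBH}
Let $G$ be a quasi-tree with $k<\infty$ ends, exactly $k'$ of which are transient. Then every balanced element of $LH(G)$ is bounded, and
\[
\dim\big(LH(G)/BH(G)\big)=k-\max\{k',1\}.
\]
\end{proposition}
\begin{proof}
Let $h\in LH(G)$ be balanced. Applying Lemma~\ref{overlap} to $h$ and $-h$, we see that for each end and each $n>n_0$, the intervals spanned by the values of $h$ on $L_n$ and on $L_{n_0}$ meet. These intervals have bounded length by Lemma~\ref{diam}. So $h$ is bounded on the union of the layers, and hence on $G$ by the maximum principle.

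It follows that $LH(G)/BH(G)\cong\Phi(LH(G))/\Phi(BH(G))$, where $\Phi:=(\Phi_\eps)_\eps$. By Proposition~\ref{exist}, the space $\Phi(LH(G))$ has dimension $k-1$, and $\Phi(BH(G))$ contains every vector with sum zero that is supported on the transient ends. It remains to show that $\Phi_\eps(h)=0$ if $h\in BH(G)$ and $\eps$ is not transient.

Let $\eta=\eta_{n_0,b}$ and $C=C_{n_0+1}(\eps)$. Since $\eta+1_C-1$ is finitely supported and $h$ is harmonic,
\[\sum h\Delta\eta=-\sum h\Delta 1_C=\Phi_\eps(h).\]
By \eqref{eta} we get $|\Phi_\eps(h)|\le2\sup|h|/R(n_0,b)$, which tends to 0 as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}, (c)$\Rightarrow$(a)$\Rightarrow$(b)]
If (c) holds and $e(n)=O(W(n))$, then $\sum\kappa_j^D$ diverges, and hence so does $\sum\min\{\kappa_j^{1/2},\kappa_j^D\}$. By Theorem~\ref{growth}(ii), every bounded balanced harmonic function is constant. Proposition~\ref{LHBH} and \eqref{count} now yield (a), of which (b) is a special case.
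\end{proof}

\section{Graphs with slowly growing harmonic functions}

By a \emph{link of conductance $c$} between vertices $x$ and $y$, where $c$ is a positive integer, we mean $2c$ internally disjoint $x$--$y$ paths of length 2. We always extend a function $u$ to the midpoints of these paths by the value $(u(x)+u(y))/2$. Then $u$ is harmonic at the midpoints, and the link contributes $c(u(y)-u(x))$ to $\Delta u(x)$.

\subsection{Recurrent ladders}\label{sec ladder}

\begin{proposition}\label{ladder}
Let $\gamma_0\le\gamma_1\le\cdots$ be positive integers, and let $\omega(n)\to\infty$. There is a recurrent graph quasi-isometric to $\R$, with $e(n)=O(n\gamma_n)$, that has a non-constant balanced harmonic function $h$ satisfying
\[
\|h\|_n=O\Big(n\,\omega(n)\exp\Big(3\sum_{i<n}\gamma_i^{-1/2}\Big)\Big).
\]
\end{proposition}
\begin{proof}
Choose positive integers $s_1<s_2<\cdots$ such that $\omega(n)\ge\prod_{l<i}(2s_l+2)$ whenever $n\ge s_i$. Then
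\begin{equation}\label{sparse}
\prod_{l:\,s_l<n}(2s_l+2)\le2n\,\omega(n)\qquad\text{for }n>s_1 .
\end{equation}
Put $c_n:=1$ if $n$ is one of the $s_l$, and $c_n:=\gamma_n$ otherwise.

Take vertices $(n,+)$ and $(n,-)$ for each $n\in\Z$, and join them by an edge. For each $n\ge0$ and each sign, add a link of conductance $c_n$ between $(n,\pm)$ and $(n+1,\pm)$, and another between $(-n,\pm)$ and $(-n-1,\pm)$. Let $o=(0,+)$. This graph is quasi-isometric to $\R$ and has $e(n)=O(n\gamma_n)$. It is recurrent, because the links at the positions $s_l$ provide infinitely many disjoint sets of 8 edges separating $o$ from infinity.

Define an increasing sequence by
\[
u_0:=1,\qquad u_{n+1}:=u_n+J_n/c_n,\qquad\text{where } J_n:=u_0+2(u_1+\dots+u_n),
\]
and let $h(n,\pm):=\pm u_{|n|}$. Then $\Delta h(0,+)=2J_0-2u_0=0$, and $\Delta h(n,+)=J_n-J_{n-1}-2u_n=0$ for $n\ge1$. By symmetry, $h$ is harmonic and balanced. Moreover, $\|h\|_n\le2u_n$.

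The ratios $\beta_n:=J_n/u_n$ satisfy $\beta_0=1$, $\beta_n\le2n+1$, and
\[\beta_{n+1}=2+(1/\beta_n+1/c_n)^{-1}.\]
We claim that $\beta_n\le3\sqrt{\gamma_n}$. Indeed, if this holds for $n$, then with $x:=\sqrt{\gamma_n}\ge1$ we get
\[
\beta_{n+1}\le2+\frac{3x^2}{x+3}=3x+2-\frac{9x}{x+3}\le3x .
\]
So the ratio $u_{n+1}/u_n=1+\beta_n/c_n$ is at most $2n+2$ if $n$ is one of the $s_l$, and at most $1+3\gamma_n^{-1/2}$ otherwise. Multiplying these bounds and using \eqref{sparse} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
Apply Proposition~\ref{ladder} with $\gamma_n=4^n$. The function $h$, the constant 1, and the function $g$ of Proposition~\ref{exist} are linearly independent, because $h$ is non-constant and balanced while $g$ is not balanced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}, second half]
Apply Proposition~\ref{ladder} with $\omega(n)=n$, $\gamma_0=1$ and $\gamma_n=\lceil\inf_{m\ge n}W(m)/m\rceil$. Then $e(n)=O(W(n))$. Since $\gamma_n\to\infty$, we have $\log\|h\|_n=o(n)$.
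\end{proof}

These graphs also show that Theorem~\ref{growth} is sharp. For (i), take $\gamma_n\equiv1$ and $\omega(n)=n$. Then $\Reff$ is comparable to $d$, and $\log\|h\|_n=O(n)$.

For (ii), suppose that $W(n)/n\ge1$ is non-decreasing and that $W(n)=O(n^3)$, and put
\[
\Theta(n):=\sum_{0\le j\le\log_2n}\big(8^j/W(2^j)\big)^{1/2}.
\]
The summands are bounded away from 0. So whenever $e(n)=O(W(n))$, Theorem~\ref{growth}(ii) gives $\log\|h\|_n\ge c'\Theta(n)$ for some $c'>0$ and all large $n$. On the other hand, take $\gamma_0=1$, $\gamma_n=\lceil W(n)/n\rceil$ and $\omega(n)=n$ in Proposition~\ref{ladder}. The terms $\gamma_i^{-1/2}$ with $2^j\le i<2^{j+1}$ add up to at most the $j$th summand of $\Theta$, and $\log n=O(\Theta(n))$. Hence this recurrent graph has $e(n)=O(W(n))$ and $\log\|h\|_n=O(\Theta(n))$.

\subsection{Barely more than cubic growth}\label{sec branch}

We now prove the remaining implication (b)$\Rightarrow$(c) of Theorem~\ref{threshold}. Suppose that $\sum_j(8^j/W(2^j))^q<\infty$ for some $q$, which we may take to be a positive integer. Put $p:=4q+1$ and $\theta:=1/(20p)$.

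We will build a graph containing a 2-way infinite path, the \emph{spine}, such that every vertex is at bounded distance from the spine, and yet simple random walk can avoid it forever. The walk escapes along a \emph{trunk} of high conductance. At each position the trunk is shielded from the spine by up to $p$ \emph{branches}, each of which later merges into the trunk.

\medskip\noindent\textbf{Step 1: the scales.}
For $x\ge1$ let
\[
K(x):=\inf_{j\ge0}\ 8^{-j}W(2^j)\exp\big(\theta\,|\log(x/2^j)|\big)>0 .
\]
Directly from this definition, we have
\begin{equation}\label{K1}
|\log K(x)-\log K(y)|\le\theta\,|\log(x/y)|\qquad\text{and}\qquad n^3K(n)\le16W(n).
\end{equation}
Moreover,
\begin{equation}\label{K2}
\sum_nK(n)^{-q}/n<\infty .
\end{equation}
To see this, bound $K(n)^{-q}$ by $\sum_j(8^j/W(2^j))^q\exp(-q\theta|\log(n/2^j)|)$, and note that $\sum_n n^{-1}\exp(-q\theta|\log(n/2^j)|)$ is bounded uniformly in $j$.

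By \eqref{K1}, $K(n)^{-q}$ is at most a constant times the part of the sum \eqref{K2} over $[n,2n)$. In particular $K(n)\to\infty$. Choose $N_1$ with $K(n)\ge10^4$ for all $n\ge N_1$, and put
\[
K_s:=K(N_s),\qquad N_{s+1}:=\lceil K_s\rceil N_s\qquad(s\ge1).
\]
The intervals $[N_s,2N_s)$ are disjoint, so $\sum_sK_s^{-q}<\infty$.

By \eqref{K1}, the ratio $\log K(n)/\log K_s$ lies in $[1-2\theta,1+2\theta]$ for $N_s\le n\le N_{s+1}$. Iterating this $p$ times gives
\begin{equation}\label{K3}
K_s^{0.9}\le K(n)\le K_s^{1.2}\qquad\text{for }N_s\le n\le N_{s+p}.
\end{equation}
As $p-1=4q$, it follows that for $n$ in the same range,
\begin{equation}\label{K4}
\max\Big\{\frac{N_s}{N_{s+p-1}},\ \frac{N_{s+1}}{N_{s+p}}\Big\}^{1/2}\le K_s^{-1.8q}\le K(n)^{-q}.
\end{equation}

\medskip\noindent\textbf{Step 2: the graph.}
Let $c_n:=\lceil n^2K(n)\rceil$. Our graph $H$ consists of the following parts.
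\begin{itemize}
\item The spine is a 2-way infinite path $(z_n)_{n\in\Z}$, and $o=z_0$.
\item The trunk has vertices $x_n$ for $n\ge N_1$, with a link of conductance $c_n$ between $x_n$ and $x_{n+1}$.
\item For each $s\ge1$, the $s$th branch has vertices $y_{s,n}$ for $N_s\le n<N_{s+p}$, and ends at the trunk vertex $y_{s,N_{s+p}}:=x_{N_{s+p}}$. There is a link of conductance $c_n$ between $y_{s,n}$ and $y_{s,n+1}$. We call $N_{s+p}$ a \emph{merging position}.
\item For $t\geq1$ and $N_t\le n<N_{t+1}$, put $s(n):=\max\{1,t-p+1\}$, and add the ordinary edges of the path
\[z_n,\ y_{t,n},\ y_{t-1,n},\ \dots,\ y_{s(n),n},\ x_n .\]
We call these edges \emph{rungs}.
\end{itemize}
Every vertex is within distance $p+2$ of the spine, which is a geodesic. So $H$ is quasi-isometric to $\R$. At most $p+1$ links start at each position, and $n^2K(n)$ is increasing by \eqref{K1}. Therefore $e(n)=O(n^3K(n))=O(W(n))$.

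\medskip\noindent\textbf{Step 3: a superharmonic function.}
Put $w_s(n):=(N_s/n)^{1/2}$. For $N_s\le n\le N_{s+p}$ define
\[
I_s(n):=2\sum_{i=N_s}^nw_{s+1}(i),\qquad\delta_s(n):=\sum_{i=n}^{N_{s+p}-1}I_s(i)/c_i .
\]
We have $I_s(n)\le4(N_{s+1}n)^{1/2}$. Using \eqref{K3} and $\sum_{i\ge n}i^{-3/2}\le3n^{-1/2}$, we get
\begin{equation}\label{delta}
\delta_s(n)\le12K_s^{-0.9}(N_{s+1}/n)^{1/2}\le17K_s^{-0.4}w_s(n)\le w_s(n).
\end{equation}

For $n\ge N_1$ let $\sigma(n):=w_{s(n)}(n)$, to which we add $I_s(n-1)$ if $n=N_{s+p}$ is a merging position. By \eqref{K4}, we have $w_{s(n)}(n)\le K(n)^{-q}$ for $n\ge N_p$, and $I_s(N_{s+p}-1)/N_{s+p}\le4K_s^{-q}$. Hence
\begin{equation}\label{sigma}
\sum_n\sigma(n)/n<\infty .
\end{equation}
Put $J(N_1-1):=0$, and for $n\ge N_1$ let
\[
J(n):=\begin{cases}2J(n-1)+\sigma(n)&\text{if $n$ is a merging position,}\\ J(n-1)+\sigma(n)&\text{otherwise.}\end{cases}
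\]
Consecutive merging positions have ratio greater than 16, so
\[J(n)\le2\sum_{i=N_1}^n\sigma(i)(n/i)^{1/4}.\]
Since $c_n\ge n^2$ and $\sum_{n\ge i}n^{-7/4}=O(i^{-3/4})$, it follows from \eqref{sigma} that $\sum J(n)/c_n<\infty$. Thus $\varphi(n):=\sum_{i\ge n}J(i)/c_i$ is finite and tends to 0.

Define $f\ge0$ on $H$ by
\[
f(z_n):=1,\qquad f(x_n):=\varphi(n),\qquad f(y_{s,n}):=\varphi(n)+\delta_s(n).
\]
This is consistent, because $\delta_s(N_{s+p})=0$. We claim that $f$ is superharmonic outside the spine.

Consider first $y_{s,n}$ with $n<N_{s+p}$. The link towards position $n+1$ contributes $-J(n)-I_s(n)$ to $\Delta f(y_{s,n})$. The link towards position $n-1$, if there is one, contributes $J(n-1)+I_s(n-1)$. As $J$ is non-decreasing, the links contribute at most $-2w_{s+1}(n)$ in total. Each of the two rungs contributes at most $w_{s+1}(n)$. Indeed, for a rung to $y_{s\pm1,n}$ this follows from \eqref{delta}. A rung to $x_n$ contributes at most 0. A rung to $z_n$ contributes at most 1, and is present only if $n<N_{s+1}$, in which case $w_{s+1}(n)>1$. Hence $\Delta f(y_{s,n})\le0$.

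Now consider $x_n$. The links of the trunk contribute $J(n-1)-J(n)$, and the rung contributes $\delta_{s(n)}(n)\le w_{s(n)}(n)$. If $n=N_{s+p}$, then the last link of the $s$th branch contributes a further $J(n-1)+I_s(n-1)$. The total is at most 0 by the definition of $J(n)$. This proves the claim.

\medskip\noindent\textbf{Step 4: bounded harmonic functions.}
Let $u(x)$ be the probability that simple random walk on $H$ started at $x$ never visits the spine. Then $u$ vanishes on the spine and is harmonic elsewhere. The value of $f$ along the walk, stopped at the spine, is a non-negative supermartingale, and so $u\ge1-f$. Thus $u(x_n)>0$ for large $n$.

Let $G$ be obtained from three copies of $H$ by identifying their spines. Then $G$ is quasi-isometric to $\R$ and has $e(n)=O(W(n))$. Let $u_i$ be equal to $u$ on the $i$th copy, and to 0 elsewhere. The functions $u_1-u_2$ and $u_1-u_3$ are harmonic, since at each vertex of the spine the contributions of the two copies cancel. They are bounded, hence Lipschitz, and together with the constant 1 they are linearly independent. So $\dim LH(G)\ge3$, and (b) fails. This completes the proof of Theorem~\ref{threshold}. \qed

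\section{Further problems}

Section~\ref{sec branch} shows that the exponent $D$ in Theorem~\ref{growth}(ii) cannot be replaced by an absolute constant. We have not determined its optimal dependence on the diameter of the layers.

\begin{problem}
Given $D$, what is the infimum of the $\delta>0$ for which some graph quasi-isometric to $\R$, with layers of diameter at most $D$ and $e(n)=O(n^3(\log n)^\delta)$, has $\dim LH(G)>2$?
\end{problem}

By Theorem~\ref{growth}(ii) the answer is at least $1/D$, and by Section~\ref{sec branch} it is $O(1/D)$ for large $D$.

Lemma~\ref{key} only uses the diameters of the layers between $L_a$ and $L_m$, which suggests allowing them to grow.

\begin{problem}
Let $G$ be a recurrent, 2-ended graph of bounded degree. How fast can the diameter of $L_n$ grow without allowing $\dim LH(G)>2$?
\end{problem}

\end{document}
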